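\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\w}{\widetilde}
\newcommand{\FF}{\mathbb F}
\newcommand{\PI}{\mathbb P_I}
\newcommand{\U}{\mathrm U}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant of a product of simple groups]{A short proof of the bound on the Chebotarev invariant of a direct product of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ is the expected number of random elements needed to generate the finite group $G$ invariably. A theorem of Anzanello, Lucchini and Tracey states that $C(G)\le \log k/\log\alpha+O(1)$ for a direct product of $k$ nonabelian finite simple groups, where $1/\alpha$ is the largest proportion of elements having a fixed point in a primitive action of a factor. We give a short proof, which does not enumerate the maximal subgroups of the factors. We also show that two random elements of a factor are conjugate with probability at most $\alpha^{-2}$, and that the bound on $C(G)$ is attained, up to an additive constant, by all direct powers.
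\end{abstract}

\maketitle

\section{Introduction}

Elements $g_1,\dots,g_t$ of a finite group $G$ \emph{invariably generate} $G$ if they still generate $G$ after each of them is replaced by an arbitrary conjugate. The notion is due to Dixon \cite{Dix}. If elements of $G$ are drawn uniformly and independently until they invariably generate, the expected number of draws is the \emph{Chebotarev invariant} $C(G)$ of Kowalski and Zywina \cite{KZ}. Thus
\begin{equation}\label{defC}
C(G)=\sum_{t\ge 0}\bigl(1-\PI(G,t)\bigr),
\end{equation}
where $\PI(G,t)$ is the probability that $t$ draws suffice.

Following work of Kantor, Lubotzky and Shalev \cite{KLS}, Lucchini \cite{Luc} proved that $C(G)=O(\sqrt{|G|})$ for all $G$, as conjectured in \cite{KZ}. For products of simple groups the invariant is far smaller. Throughout, $T$ is a nonabelian finite simple group and $\mu(X)=|X|/|T|$ for $X\subseteq T$. We write $\w X$ for the union of the conjugates of $X$, and put
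\[
\alpha(T)=\min\{1/\mu(\w M) : M \text{ a maximal subgroup of } T\}.
\]
Logarithms are to base $2$, and implied constants are absolute. Our purpose is to give a short proof of the main theorem of Anzanello, Lucchini and Tracey \cite{ALT}.

\begin{theorem}\label{main}
There is an absolute constant $\gamma$ such that every direct product $G=T_1\times\dots\times T_k$ of $k\ge1$ nonabelian finite simple groups satisfies
\[
C(G)\le \max_{1\le i\le k}\frac{\log k}{\log\alpha(T_i)}+\gamma .
\]
\end{theorem}

A matching lower bound for direct powers is easy, and it removes a factor $1-\epsilon$ from the lower bound in \cite[Section 4]{ALT}.

\begin{corollary}\label{powers}
We have $C(T^k)=\log k/\log\alpha(T)+O(1)$, uniformly in $T$ and $k\ge 1$.
\end{corollary}

Since $C(T)\ge\sum_{t\ge0}\alpha(T)^{-t}$, Theorem \ref{main} implies that $\alpha(T)$ is bounded away from $1$. This is the Boston--Shalev conjecture, proved by \L uczak and Pyber \cite{LP} and Fulman and Guralnick \cite{FG03,FG12,FG17,FG18}. So, like \cite{ALT}, we rely on the estimates for a single random element in those papers, and on the classification of finite simple groups.

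The proof in \cite{ALT} shows that the number of classes of maximal subgroups with $\lfloor 1/\mu(\w M)\rfloor=n$ is polynomial in $n$. This calls for a count of the classes of maximal subgroups of every kind, including the almost simple ones. We observe instead that $\alpha(T)\le5$. Consequently a set of density at most $1/5$ can be treated as if it were a single $\w M$, however many maximal subgroups it contains, and one such set absorbs all but a few familiar families. Discarding a small set of elements is an established device in invariable generation \cite{Dix,LP,KZ,GM}. The point here is that it costs nothing in the rate of decay $\alpha(T)^{-t}$.

The diagonal subgroups of $G$ are governed by the probability $\kappa(T)$ that two random elements of $T$ are conjugate, which was studied by Blackburn, Britnell and Wildon \cite{BBW}. In Section \ref{seckappa} we prove that $\kappa(T)\le\alpha(T)^{-2}$. This takes two lines when $\alpha(T)\le2$, and the case analysis in that section is needed only for the other groups. They are not covered by the argument in the 2024 preprint \cite{ALT}: its final bound is never less than $\log k$, so it yields Theorem \ref{main} with $\min\{\alpha(T_i),2\}$ in place of $\alpha(T_i)$. The Monster, for example, has $\alpha(T)>2$ \cite{BF}.

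Theorem \ref{main} is proved in Section \ref{secC}. In Section \ref{secpowers} we deduce Corollary \ref{powers}, and show that Theorem \ref{main} would be false without the inequality $\kappa(T)\le\alpha(T)^{-2}$.

\section{An upper bound for $\kappa(T)$}\label{seckappa}

Summing over representatives $x$ of the conjugacy classes of $T$, we have
\[
\kappa(T)=\sum_x |C_T(x)|^{-2}\le \max_x|C_T(x)|^{-1}.
\]
For groups of Lie type we estimate $\kappa(T)$ by counting pairs consisting of a maximal torus and one of its elements. This kind of count is classical (see \cite{Leh}, for example), although we know of no reference for the following inequality.

\begin{lemma}\label{tori}
Let $\mathbf G$ be a connected reductive group in characteristic $p$, let $F$ be a Steinberg endomorphism, and let $L=\mathbf G^F$. Two independent uniform elements of $L$ have $L$-conjugate semisimple parts with probability at most $|L|_p^2/|L|$.
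\end{lemma}

\begin{proof}
Let $s$ run over the semisimple elements of $L$, and $\mathbf S$ over the $F$-stable maximal tori of $\mathbf G$. The group $\mathbf C_s=C_{\mathbf G}(s)^\circ$ is reductive and contains every unipotent element commuting with $s$. Its maximal tori are the maximal tori of $\mathbf G$ containing $s$ \cite[Section 3.5]{Car}. By two theorems of Steinberg \cite[Theorems 3.4.1 and 6.6.1]{Car}, the number of $\mathbf S$ containing $s$ and the number of unipotent elements of $\mathbf C_s^F$ are both equal to $u(s):=|\mathbf C_s^F|_p^2$. In particular, exactly $u(s)$ elements of $L$ have semisimple part $s$, so
\[
|L|=\sum_s u(s)=\sum_{\mathbf S}|\mathbf S^F|.
\]
The same identity for $\mathbf C_s$ reads $|\mathbf C_s^F|=\sum_{\mathbf S\ni s}|\mathbf S^F|$. This sum has $u(s)$ terms, so the Cauchy--Schwarz inequality gives $u(s)^2/|\mathbf C_s^F|\le\sum_{\mathbf S\ni s}1/|\mathbf S^F|$. The probability in question is therefore
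\[
\sum_s\frac{u(s)}{|L|}\cdot\frac{u(s)}{|C_L(s)|}\le\frac1{|L|}\sum_s\sum_{\mathbf S\ni s}\frac1{|\mathbf S^F|}=\frac1{|L|}\sum_{\mathbf S}1=\frac{|L|_p^2}{|L|}.\qedhere
\]
\end{proof}

We count the Tits group as sporadic. A simple group of Lie type is then $T=L/Z(L)$, with $\mathbf G$ simple and simply connected of rank $r$, and $d:=|Z(L)|\le r+1$. Let $q\ge2$ be the usual parameter, normalised so that the Suzuki and Ree groups are defined over $\FF_{q^2}$. The order formula is $|L|=|L|_p^2\,q^r\prod_{i=1}^r(1-\epsilon_iq^{-d_i})$ with $|\epsilon_i|=1$. The degrees $d_i\ge2$ are distinct, except that one degree $d_i\ge 4$ may occur twice. As $\frac{15}{16}\prod_{i\ge2}(1-2^{-i})>\frac12$, we get
\begin{equation}\label{order}
|L|_p^2/|L|<2q^{-r}.
\end{equation}
Each class of $T$ lifts to at most $d$ classes of $L$, so $\kappa(T)\le d\kappa(L)$ by Cauchy--Schwarz. Hence Lemma \ref{tori} gives
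\begin{equation}\label{lie}
\kappa(T)\le |T|_p^2/|T|<2dq^{-r}.
\end{equation}

\begin{proposition}\label{kappa}
Every nonabelian finite simple group $T$ satisfies
\[
\textup{(i) } \alpha(T)\le5,\qquad \textup{(ii) } |\out(T)|\,\kappa(T)=O(1),\qquad \textup{(iii) } \kappa(T)\le\alpha(T)^{-2}.
\]
\end{proposition}

\begin{proof}
(i) In a transitive action of rank $R\ge2$, the number of fixed points of a random element has mean $1$ and second moment $R$. By Cauchy--Schwarz it is nonzero with probability at least $1/R$ (as noted in \cite{DFG}), so $\alpha(T)\le R$. The groups $A_n$ and $\Sp_{2m}(2)$ have $2$-transitive actions, and the standard parabolic actions give the other entries of the following list.
\[
\begin{array}{c|l}
R&T\\\hline
2&A_n,\ \Sp_{2m}(2),\ \mathrm L_n(q),\ \U_3(q),\ {}^2B_2,\ {}^2G_2\\
3&\text{the other classical groups (on singular points)},\ E_6\\
4&G_2,\ {}^3D_4,\ E_7\\
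5&F_4,\ {}^2F_4,\ {}^2E_6,\ E_8
\end{array}
\]
For the sporadic groups we use the proportions of derangements found by Burness and Fusari \cite[Sections 1 and 2.2]{BF}. They give $\alpha(T)\le2$, except for $\mathrm{He}$, $\mathrm{HN}$, $\mathrm{Co}_1$, $\mathbb B$ and $\mathbb M$, where $1-1/\alpha(T)<0.57$ and so $\alpha(T)^2<6$.

(ii) For $T$ of Lie type, $|\out(T)|\le 6d\log q$ and we apply \eqref{lie}. For the other groups $|\out(T)|\le4$.

(iii) The finite groups with $\kappa\ge1/4$ are listed in \cite{BBW}. The only nonabelian simple one is $A_5$, which has $\alpha=3/2$ and $\kappa\le1/3$. This settles the case $\alpha(T)\le2$. The five sporadic groups above have no centraliser of order less than $6$ \cite{Atlas}, so they also satisfy (iii).

There remain the groups of Lie type with $R\ge3$. By \eqref{lie} we may assume that $q^r<2dR^2$, which leaves sixteen groups. For eight of them the first inequality in \eqref{lie} is enough: $|T|_p^2/|T|$ is less than $1/10$ for $\U_5(2)$, $\PSp_4(4)$, $\PSp_4(5)$, $\PSp_6(3)$, $\Omega_7(3)$ and $\Omega_8^\pm(2)$, and less than $1/20$ for $G_2(5)$. For the other eight we add up $|C_T(x)|^{-2}$ using the centraliser orders in \cite{Atlas}.
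\[
\begin{array}{c|cccccccc}
T&\U_4(2)&\U_4(3)&\U_6(2)&G_2(3)&G_2(4)&{}^3D_4(2)&F_4(2)&{}^2E_6(2)\\\hline
\kappa(T)<&0.11&0.12&0.09&0.09&0.06&0.06&0.04&0.04\\
\alpha(T)\le&3&35/17&3&3&4&4&5&5
\end{array}
\]
The last row is $R$, with two exceptions. For $G_2(3)$ we use its rank $3$ action on $351$ points. In $\U_4(3)$ a subgroup $A_7$ contains a Sylow $5$-subgroup and a Sylow $7$-subgroup, and the elements of order $5$ or $7$ have density $1/5+2/7=17/35$. Every column satisfies (iii).
\end{proof}

\section{An upper bound for $C(G)$}\label{secC}

All that we need to know about the maximal subgroups of the factors is contained in the next statement.

\begin{proposition}\label{cover}
There is an absolute constant $A\ge1$ such that every nonabelian finite simple group $T$ has a conjugation-invariant subset $E$ with
\[
\mu(E)\le\frac15\qquad\text{and}\qquad \sigma:=\sum_{M\not\subseteq E}\mu(\w M)^{400}\le A,
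\]
where $M$ runs over representatives of the classes of maximal subgroups not contained in $E$.
\end{proposition}

We prove this in the next three subsections. Any finite set of groups may be ignored, by taking $E=\varnothing$ and enlarging $A$.

\subsection{Alternating groups}

\L uczak and Pyber \cite{LP} proved that the union $E$ of the proper transitive subgroups of $A_n$ has density tending to $0$ as $n\to\infty$. They also proved that, for $1\le j\le n/2$, the elements fixing some $j$-set have density $O(j^{-1/100})$. The intransitive maximal subgroups are stabilisers of $j$-sets, with at most one class for each $j$. So for large $n$ we have $\mu(E)\le1/5$ and $\sigma=O(\sum_j j^{-4})=O(1)$.

\subsection{Classical simple groups of large rank}

Let $T$ be classical, with natural module $V$ of dimension $n$. The corresponding estimates are as follows.

\begin{theorem}[Fulman and Guralnick]\label{FG}\leavevmode
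\begin{enumerate}
\item[\upshape(i)] If a maximal subgroup $M$ of $T$ is the stabiliser of a subspace of dimension or codimension $j$, where $1\le j\le n/2$, then $\mu(\w M)=O(j^{-1/200})$.
\item[\upshape(ii)] Let $E$ be the union of the irreducible maximal subgroups of $T$, other than the extension field subgroups and the subgroups $\mathrm O_n^\pm(q)<\Sp_n(q)$ with $q$ even. Then $\mu(E)\to0$ as $n\to\infty$, uniformly in $q$.
\end{enumerate}
\end{theorem}

Part (i) is proved in \cite{FG17} and restated in \cite[Theorems 2.2--2.5]{FG18}. Part (ii) is in \cite[Section 4]{FG18} for the imprimitive subgroups and in \cite[Lemmas 7.8--7.12]{FG12} for the rest. (Passing from the matrix groups used there to $T$ at most doubles the densities.)

For an extension field subgroup we separate the linear elements from the others, as in \cite[Corollary 5.3]{FG18} and \cite{ALT}, but we use Lemma \ref{tori} in place of Shintani descent.

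\begin{lemma}\label{ext}
If $M$ is a maximal extension field subgroup of $T$, for an extension of prime degree $b\mid n$, then $\mu(\w M)=O(1/b)$.
\end{lemma}

\begin{proof}
We may assume that $b\ge7$. The elements of $M$ that are linear over the extension field form a normal subgroup $M_0$ of index $b$ \cite[Section 4.3]{KL}. It has at most $|T:M|$ conjugates, so $\mu(\w{M_0})\le1/b$.

Let $g\in L$ lift an element of $M\setminus M_0$. After extension of scalars, $V$ is a direct sum of $b$ subspaces which $g$ permutes cyclically. Hence the characteristic polynomial of $g$ is a polynomial in $x^b$. Its coefficients lie in $\FF_{q^2}$, so there are at most $q^{2n/b}$ possibilities. Each belongs to at most four semisimple classes of $L$ (to at most one, unless $T$ is orthogonal). By Cauchy--Schwarz, Lemma \ref{tori} and \eqref{order}, the elements whose semisimple part lies in one of these classes have density at most $(8q^{2n/b-r})^{1/2}$ in $L$. Since $b\ge7$ and $r\ge n/3$, this is $O(2^{-n/42})=O(1/b)$.
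\end{proof}

Take $E$ as in Theorem \ref{FG}(ii). There is an absolute $n_0$ such that $\mu(E)\le1/5$ for $n\ge n_0$. Each value of $j$ or $b$ accounts for a bounded number of classes of maximal subgroups \cite[Sections 4.1 and 4.3]{KL}, and the groups $\mathrm O_n^\pm(q)$ for two. Therefore
\[
\sigma\le 2+O\Bigl(\sum_j j^{-2}\Bigr)+O\Bigl(\sum_b b^{-400}\Bigr)=O(1).
\]
We remark that Fulman and Guralnick \cite{FG25} have recently shown, also by means of characteristic polynomials, that the extension field subgroups can be included in $E$. Quoting this would make Lemma \ref{ext} unnecessary.

\subsection{Simple groups of Lie type of bounded rank}

The remaining groups of Lie type have bounded rank $r$. For fixed $r$, the union $E$ of the maximal subgroups that are not of maximal rank has density tending to $0$ as $q\to\infty$, and the maximal subgroups of maximal rank form a bounded number of classes. (See \cite{FG03} and \cite[Section 7]{FG12}; both facts are also set out in \cite[Section 3.1]{GM}.) So $\mu(E)\le1/5$ and $\sigma=O(1)$ for all but finitely many of these groups. This proves Proposition \ref{cover}.\qed

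\subsection{Proof of Theorem \ref{main}}

We use the Boston--Shalev conjecture \cite[Theorem 1.1]{FG18} in the following form: there is an absolute $\alpha_0>0$ such that $\alpha(T)\ge1+\alpha_0$ for all $T$.

First consider a single factor $T$. If $t$ elements do not invariably generate $T$, then they all lie in $\w M$ for some maximal subgroup $M$, and $\w M\subseteq E$ whenever $M\subseteq E$. Since $\mu(\w M)\le 1/\alpha(T)$ and $\alpha(T)\le5$, Proposition \ref{cover} gives, for $t\ge400$,
\begin{equation}\label{single}
1-\PI(T,t)\le 5^{-t}+A\,\alpha(T)^{400-t}\le B\,\alpha(T)^{-t},
\end{equation}
where $B=1+5^{400}A$. The bound $B\alpha(T)^{-t}$ holds for $t<400$ too, as it then exceeds $1$. After increasing $B$, Proposition \ref{kappa} also gives, for $t\ge1$,
\begin{equation}\label{pair}
|\out(T)|\,\kappa(T)^t\le |\out(T)|\,\kappa(T)\,\alpha(T)^{2-2t}\le B\,\alpha(T)^{-2t}.
\end{equation}

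Now let $\alpha=\min_i\alpha(T_i)$, and suppose that random elements $g_1,\dots,g_t$ of $G$ have conjugates generating a proper subgroup $H$. By the standard description of subdirect products of nonabelian simple groups, there are two possibilities.
\begin{enumerate}
\item $H$ does not project onto some $T_i$. Then the $i$th coordinates of $g_1,\dots,g_t$ do not invariably generate $T_i$.
\item For some $i<j$, the projection of $H$ to $T_i\times T_j$ is the graph of an isomorphism $\phi\colon T_i\to T_j$. Then $\phi$ maps the $i$th coordinate of each $g_l$ to a conjugate of its $j$th coordinate. This event depends only on $\phi$ modulo inner automorphisms, and for given $\phi$ it has probability $\kappa(T_i)^t$.
\end{enumerate}
Hence \eqref{single} and \eqref{pair} yield
\[
1-\PI(G,t)\le B\bigl(k\alpha^{-t}+(k\alpha^{-t})^2\bigr),
\]
which is trivially true for $t=0$ as well. Put $m=\lceil\log k/\log\alpha\rceil$. For $t\ge m$ we have $k\alpha^{-t}\le\alpha^{m-t}\le1$. So by \eqref{defC},
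\[
C(G)\le m+2B\sum_{t\ge m}\alpha^{m-t}\le\frac{\log k}{\log\alpha}+1+2B\Bigl(1+\frac1{\alpha_0}\Bigr),
\]
and the theorem is proved.\qed

\section{Direct powers of finite simple groups}\label{secpowers}

\begin{proof}[Proof of Corollary \ref{powers}]
Only the lower bound remains. Let $\alpha=\alpha(T)$ and choose $M$ with $\mu(\w M)=1/\alpha$. If $t$ elements invariably generate $T^k$, there is no coordinate in which they all lie in $\w M$. As in \cite[Section 4]{ALT}, this gives $\PI(T^k,t)\le(1-\alpha^{-t})^k$. The right side is at most $\exp(-k\alpha^{-t})\le\alpha^t/k$. With $m=\lfloor\log k/\log\alpha\rfloor$, we obtain
\[
C(T^k)\ge\sum_{t=0}^m\bigl(1-\alpha^{t-m}\bigr)\ge m+1-\frac{\alpha}{\alpha-1}\ge\frac{\log k}{\log\alpha}-1-\frac1{\alpha_0}.\qedhere
\]
\end{proof}

Finally, we explain why Proposition \ref{kappa}(iii) cannot be avoided. Let $\kappa=\kappa(T)$, take $t$ random elements of $T^k$ with $k\ge2$, and let $N$ count the pairs $i<j$ such that each of the $t$ elements has conjugate $i$th and $j$th coordinates. Invariable generation forces $N=0$. The mean of $N$ is $\lambda=\binom k2\kappa^t$. Three random elements of $T$ are all conjugate with probability at most $\kappa^{3/2}$, so the variance of $N$ is at most $\lambda+k^3\kappa^{3t/2}\le\lambda+8\lambda^{3/2}$. By Chebyshev's inequality, $\PI(T^k,t)\le9\lambda^{-1/2}$ whenever $\lambda\ge1$. Summing over these $t$ in \eqref{defC} gives
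\[
C(T^k)\ge\frac{2\log k}{\log(1/\kappa)}-O(1).
\]
Letting $k\to\infty$, we see that Theorem \ref{main} implies $\kappa(T)\le\alpha(T)^{-2}$ for every $T$.

\end{document}
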